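\documentclass[11pt]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[margin=1.15in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}

\DeclareMathOperator{\Ch}{ch}
\DeclareMathOperator{\maj}{maj}
\DeclareMathOperator{\flex}{flex}
\DeclareMathOperator{\freq}{freq}
\DeclareMathOperator{\cont}{cont}
\DeclareMathOperator{\stat}{stat}
\DeclareMathOperator{\Des}{Des}
\DeclareMathOperator{\SYT}{SYT}
\DeclareMathOperator{\SSYT}{SSYT}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\sh}{sh}
\DeclareMathOperator{\lcm}{lcm}
\newcommand{\bfmaj}{\mathbf{maj}}
\newcommand{\W}{\mathrm{W}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\F}{\mathrm{F}}
\newcommand{\NFD}{\mathrm{NFD}}
\newcommand{\x}{\mathbf{x}}
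\newcommand{\ul}{{\underline{\lambda}}}
\newcommand{\ind}{{\uparrow}}

\title[Necklace cancellation and branching rules]
{Necklace cancellation, the major index, and branching rules
related to Thrall's problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Ahlbach and Swanson derived the Kra\'skiewicz--Weyman theorem and
  several extensions from a cyclic sieving theorem for words. We give a
  shorter proof that assumes no sieving result and no formula for the
  distribution of the major index. At a root of unity of order $d$, the
  major index generating function factors over blocks of length $d$, and
  within a block each non-constant necklace sums to zero. Frobenius's
  formula and RSK then give the theorem. The same computation yields
  Stembridge's theorem, the generalized Schocker formula, and Ahlbach and
  Swanson's expansions for $C_a\wr S_b\hookrightarrow S_{ab}$.
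\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

The free Lie algebra on a complex vector space $V$ is graded by degree, and
its homogeneous pieces $\mathcal{L}_n$ are $\mathrm{GL}(V)$-modules.
\textit{Thrall's problem} \cite{Thr42} asks for the irreducible
decompositions of these modules and of the tensor products of their
symmetric powers that occur in the Poincar\'e--Birkhoff--Witt theorem. The
book \cite{Reu93} covers the classical theory, and \cite{HJKY26} contains
recent progress. Klyachko \cite{Kly74} identified $\mathcal{L}_n$ as the
Schur--Weyl dual of $\chi^1\ind_{C_n}^{S_n}$. Here $C_n$ is generated by an
$n$-cycle $\sigma_n$, and $\chi^r(\sigma_n)=\omega_n^r$ for a fixed
primitive $n$th root of unity $\omega_n$.

Kra\'skiewicz--Weyman \cite{KW01} decomposed all of the modules
$\chi^r\ind_{C_n}^{S_n}$. Ahlbach--Swanson \cite{AS18b} organized their
treatment of Thrall's problem around the following strong form of that
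result, which is our main theorem. The terms are defined in
Section~\ref{sec:background}.

\begin{Theorem}[\cite{KW01,AS18b}]\label{thm:main}
  Let $1\le r\le n$. Let $\M_{n,r}$ and $\F_{n,r}$ be the sets of words of
  length $n$ with $\maj\equiv_n r$ and with $\flex=r$, respectively. Let
  $\NFD_{n,r}$ be the set of necklaces of length $n$ whose frequency
  divides $r$. Then
  \begin{align*}
    \Ch\chi^r\ind_{C_n}^{S_n}
      &=\M_{n,r}^{\cont}(\x)
       =\sum_{\lambda\vdash n}
        \#\{Q\in\SYT(\lambda):\maj(Q)\equiv_n r\}\,s_\lambda(\x)\\
      &=\NFD_{n,r}^{\cont}(\x)=\F_{n,r}^{\cont}(\x).
  \end{align*}
\end{Theorem}

The difficulty lies in connecting the major index to the cyclic group. In
\cite{AS18b} this step is imported from the cyclic sieving theorem for words
of Reiner--Stanton--White \cite{RSW04}, by way of \cite{AS18a}. That theorem
is equivalent to the next identity, which we prove from the definitions in
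two paragraphs.

\begin{Lemma}\label{lem:key}
  If $\zeta$ is a root of unity of order $d$ and $d\mid n$, then
  \[ \sum_{w\in\W_n}\zeta^{\maj(w)}\,\x^{\cont(w)}
     =(x_1^d+x_2^d+\cdots)^{n/d}. \]
\end{Lemma}

The proof has two steps, and each has a history. The first uses the fact
that rotating a word shifts its major index by its number of cyclic
descents. This idea goes back to Klyachko \cite{Kly74}.
Mason--Reiner--Sridhar \cite[\S3]{MRS20} use it to prove cyclic sieving for
words of prime length, and Rozenfeld \cite{Roz26} uses a similar
cancellation on conjugacy classes. The second step cuts a word into blocks
of length $d$. The resulting factorization is known for noncommutative
symmetric functions from Leclerc--Scharf--Thibon \cite{LST96}, and group
actions on blocks also occur in combinatorial proofs of $q$-congruences
\cite{Sag92}. The closest earlier proof of the Kra\'skiewicz--Weyman theorem
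is that of J\"ollenbeck--Schocker \cite{JS00}, which uses Lie idempotents
and noncommutative character theory. Our contribution is to observe that the
two steps, carried out on words, make such machinery unnecessary.
Remark~\ref{rem:compare} gives a fuller comparison.

The other branching rules of \cite{AS18b} follow quickly. Multiplying
several copies of Lemma~\ref{lem:key} proves Stembridge's rule \cite{Ste89}
for an arbitrary cyclic subgroup of $S_n$. A count of cycles in
$C_a\wr S_b$ leads to the generalized form of Schocker's formula
\cite{Sch03}, and also to the following description of the modules induced
from the irreducible $C_a\wr S_b$-modules $S^\ul$.

\begin{Theorem}[\cite{AS18b}]\label{thm:wreath}
  Let $a,b\ge1$, and let $\ul=(\lambda^{(1)},\dots,\lambda^{(a)})$ range
  over the $a$-tuples of partitions of total size $b$. Then
  \begin{equation}\label{eq:wreath1}
    \Ch S^\ul\ind_{C_a\wr S_b}^{S_{ab}}
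      =\prod_{r=1}^a s_{\lambda^{(r)}}[\NFD_{a,r}^{\cont}(\x)].
  \end{equation}
  Moreover, with a separate indeterminate $q^\ul$ for each $\ul$,
  \begin{equation}\label{eq:wreath2}
    \sum_\ul \dim S^\ul\cdot
      \Ch\bigl(S^\ul\ind_{C_a\wr S_b}^{S_{ab}}\bigr)\,q^\ul
      =\W_{ab}^{\cont,\flex_a^b}(\x;q)=\W_{ab}^{\cont,\maj_a^b}(\x;q).
  \end{equation}
\end{Theorem}

Section~\ref{sec:background} sets up notation and states the two classical
tools we use. Section~\ref{sec:KW} contains the whole proof of
Lemma~\ref{lem:key} and Theorem~\ref{thm:main}. We treat Stembridge's rule
in Section~\ref{sec:cyclic}, Schocker's formula in
Section~\ref{sec:schocker}, and Theorem~\ref{thm:wreath} in
Section~\ref{sec:wreath}.

\section{Background}\label{sec:background}

Our notation mostly agrees with \cite{AS18b}. Modules are complex,
$[n]\coloneqq\{1,\dots,n\}$, and $\equiv_n$ is congruence modulo $n$.

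\subsection{Words}

Let $\W_n$ be the set of words $w=w_1\cdots w_n$ in the positive integers.
Put
\[ \x^{\cont(w)}\coloneqq x_{w_1}\cdots x_{w_n},\qquad
   \Des(w)\coloneqq\{i\in[n-1]:w_i>w_{i+1}\},\qquad
   \maj(w)\coloneqq\sum_{i\in\Des(w)}i, \]
and let $\maj_n(w)\in[n]$ be the residue of $\maj(w)$ modulo $n$.

The group $S_n$ permutes positions, and $\sigma_n=(1\,2\,\cdots\,n)$ acts as
the rotation $w\mapsto w_nw_1\cdots w_{n-1}$. A \textit{necklace} is an
orbit of $C_n=\langle\sigma_n\rangle$. The \textit{frequency} of a word, or
of its necklace, is the order $f$ of its stabilizer in $C_n$. Equivalently,
$f$ is the largest integer such that the word is a concatenation $v^f$. The
necklace then has $n/f$ elements, and if $w$ is the $i$th of them in
lexicographic order, we set $\flex(w)\coloneqq fi$.

\subsection{Generating Functions}

For a set $A$ of words or necklaces and a statistic $\stat$ on $A$, write
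\[ A^{\cont}(\x)\coloneqq\sum_{w\in A}\x^{\cont(w)},\qquad
   A^{\cont,\stat}(\x;q)\coloneqq\sum_{w\in A}\x^{\cont(w)}q^{\stat(w)}. \]
Each identity below can be checked with the letters restricted to $[m]$ for
arbitrary $m$, so all sums may be regarded as finite.

Let $f(\x^k)\coloneqq f(x_1^k,x_2^k,\dots)$ and
$p_k\coloneqq x_1^k+x_2^k+\cdots$. For a permutation $\pi\in S_n$ of cycle
type $\nu$, let $p_\pi=p_\nu\coloneqq p_{\nu_1}p_{\nu_2}\cdots$. A word is
fixed by $\pi$ exactly when it is constant on each cycle, so
\begin{equation}\label{eq:fixed}
  p_\pi=\{w\in\W_n:\pi\cdot w=w\}^{\cont}(\x).
\end{equation}
If $g$ is a sum of monomials $m_1+m_2+\cdots$, repetitions allowed, and $f$
is a symmetric function, the \textit{plethysm} $f[g]$ is
$f(m_1,m_2,\dots)$. In particular, $p_k[g]=g(\x^k)$.

\subsection{Tableaux}

Let $\SSYT(\lambda)$ and $\SYT(\lambda)$ be the sets of semistandard and
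standard tableaux of shape $\lambda$. The Schur function $s_\lambda$ is the
content generating function of $\SSYT(\lambda)$. For a standard tableau $Q$,
the set $\Des(Q)$ consists of those $i$ lying in a higher row than $i+1$,
and $\maj(Q)$ is their sum.

Our first tool is the RSK correspondence
\cite[\S7.11 and Lemma~7.23.1]{Sta99}. It is a bijection $w\mapsto(P,Q)$
from $\W_n$ to $\bigsqcup_{\lambda\vdash n}\SSYT(\lambda)\times\SYT(\lambda)$
with $\cont(P)=\cont(w)$ and $\Des(Q)=\Des(w)$. We write $\sh(w)$ for the
shape of $P$ and $Q$. Summing over $P$ shows that, for any family
$\mathcal{D}$ of subsets of $[n-1]$,
\begin{equation}\label{eq:RSK}
  \{w\in\W_n:\Des(w)\in\mathcal{D}\}^{\cont}(\x)
  =\sum_{\lambda\vdash n}
   \#\{Q\in\SYT(\lambda):\Des(Q)\in\mathcal{D}\}\,s_\lambda(\x).
\end{equation}

\subsection{The Frobenius Characteristic}

An $S_n$-module with character $\psi$ has \textit{characteristic}
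$\Ch\psi\coloneqq\frac1{n!}\sum_{\pi\in S_n}\psi(\pi)p_\pi$. Our second tool
is Frobenius's theorem that the irreducible module $S^\lambda$, of dimension
$\#\SYT(\lambda)$, has characteristic $s_\lambda$ \cite[\S7.18]{Sta99}. We
denote its character by $\psi^\lambda$.

If $\psi$ is a character of a subgroup $H\le S_n$, then substituting the
usual formula for an induced character into the definition of $\Ch$ gives
\begin{equation}\label{eq:frob}
  \Ch\psi\ind_H^{S_n}=\frac1{\#H}\sum_{h\in H}\psi(h)\,p_h
                     =\frac1{\#H}\sum_{h\in H}\psi(h^{-1})\,p_h.
\end{equation}
The two sums agree because $h$ and $h^{-1}$ have the same cycle type. We
abbreviate $L_{n,r}\coloneqq\Ch\chi^r\ind_{C_n}^{S_n}$.

\subsection{Wreath Products}

Identify $[ab]$ with $[a]\times[b]$. The subgroup $C_a\wr S_b\le S_{ab}$
consists of the maps
\[ (g;\pi)\colon(i,j)\longmapsto(g_{\pi(j)}(i),\pi(j)),
   \qquad g=(g_1,\dots,g_b)\in C_a^b,\quad\pi\in S_b. \]
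For $r\in[a]$ and $\kappa\vdash b$, let $\chi^r\wr S^\kappa$ be the space
$S^\kappa$ with $(g;\pi)$ acting as $\chi^r(g_1\cdots g_b)\,\pi$. Given
$\ul$ as in Theorem~\ref{thm:wreath}, put $b_r\coloneqq|\lambda^{(r)}|$ and
\[ S^\ul\coloneqq
   \Bigl(\bigotimes_{r=1}^a\chi^r\wr S^{\lambda^{(r)}}\Bigr)
   \ind_{\prod_r C_a\wr S_{b_r}}^{C_a\wr S_b}. \]
These are the irreducible modules of $C_a\wr S_b$ \cite[Thm.~4.1]{Ste89},
although we need only their definition. Induction multiplies dimension by
the index of the subgroup, so
\begin{equation}\label{eq:dim}
  \dim S^\ul=\binom{b}{b_1,\dots,b_a}\prod_{r=1}^a\#\SYT(\lambda^{(r)}).
\end{equation}

\section{Necklace Cancellation and the Kra\'skiewicz--Weyman Theorem}
\label{sec:KW}

We prove Lemma~\ref{lem:key} and then average it over $C_n$.

\begin{proof}[Proof of Lemma~\ref{lem:key}]
  Suppose first that $n=d$. Call $i\in[d]$ a \textit{cyclic descent} of $w$
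  if $w_i>w_{i+1}$, where $w_{d+1}\coloneqq w_1$. Modulo $d$, the sum of the
  cyclic descents is $\maj(w)$, and rotation adds $1$ to each of them. Hence
  all words in a necklace $N$ have the same number $c$ of cyclic descents,
  and
  \[ \sum_{w\in N}\zeta^{\maj(w)}
     =\sum_{w\in N}\zeta^{\maj(\sigma_d\cdot w)}
     =\zeta^c\sum_{w\in N}\zeta^{\maj(w)}. \]
  A non-constant word, read cyclically, must both rise and fall. In that
  case $0<c<d$, so $\zeta^c\ne1$ and the sum is zero. Since content is
  constant on necklaces, only the constant words remain. They have major
  index $0$ and contribute $p_d$.

  In general, cut $w\in\W_n$ into consecutive blocks $w^1,\dots,w^{n/d}$ of
  length $d$. A descent between two blocks occurs at a multiple of $d$. A
  descent inside a block has the same position modulo $d$ in the block as
  in $w$. Thus $\maj(w)\equiv_d\sum_j\maj(w^j)$, and the sum over $\W_n$ is
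  the $(n/d)$th power of the sum over $\W_d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  If $\omega_n^j$ has order $d$, then $\sigma_n^j$ has $n/d$ cycles of
  length $d$. Lemma~\ref{lem:key} therefore says that
  \begin{equation}\label{eq:power}
    p_{\sigma_n^j}=\sum_{w\in\W_n}\omega_n^{j\maj(w)}\,\x^{\cont(w)}
    \qquad\text{for all }j\in\mathbb{Z}.
  \end{equation}
  Substituting this into \eqref{eq:frob} gives
  \[ L_{n,r}=\sum_{w\in\W_n}\x^{\cont(w)}\cdot
       \frac1n\sum_{j=1}^n\omega_n^{j(\maj(w)-r)}
     =\M_{n,r}^{\cont}(\x), \]
  and \eqref{eq:RSK} gives the Schur expansion.

  Substituting \eqref{eq:fixed} into \eqref{eq:frob} instead gives
  \[ L_{n,r}=\sum_{w\in\W_n}\x^{\cont(w)}\cdot
       \frac1n\sum_{h\in\Stab_{C_n}(w)}\chi^r(h). \]
  If $w$ has frequency $f$, its stabilizer is generated by
  $\sigma_n^{n/f}$, so the inner sum is $f$ when $f\mid r$ and $0$
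  otherwise. The necklace of $w$ has $n/f$ elements, so
  $L_{n,r}=\NFD_{n,r}^{\cont}(\x)$. Finally, $\flex$ takes each of the
  values $f,2f,\dots,n$ once on this necklace. The necklace thus contains
  one word of $\F_{n,r}$ if $f\mid r$ and none otherwise, which gives the
  last equality.
\end{proof}

\begin{Example}
  The twelve rearrangements of $1123$ form three necklaces.
  \[ \begin{array}{c|c|c}
       \text{necklace} & c & \text{major indices}\\ \hline
       1123,\ 3112,\ 2311,\ 1231 & 1 & 0,1,2,3\\
       1213,\ 3121,\ 1312,\ 2131 & 2 & 2,4,2,4\\
       1132,\ 2113,\ 3211,\ 1321 & 2 & 3,1,3,5
     \end{array} \]
  At $\zeta=\sqrt{-1}$, each row contributes zero. At $\zeta=-1$, the last
  two rows contribute $4$ and $-4$, so rotating whole words no longer
  explains the cancellation. Rotating blocks of length $2$ does. For
  instance, $12|13$, $21|13$, $12|31$, $21|31$ have major indices
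  $2,1,3,4$.
\end{Example}

\begin{Remark}
  The two results on which the proof in \cite{AS18b} depends are
  by-products here. Comparing coefficients of $\x^\alpha$ in
  \eqref{eq:fixed} and \eqref{eq:power} gives the cyclic sieving theorem of
  \cite{RSW04} for words of content $\alpha$. The equality
  $\M_{n,r}^{\cont}=\F_{n,r}^{\cont}$ is the equidistribution of $\maj_n$
  and $\flex$ on words of each content \cite{AS18a}. Our proof of this
  equality uses cancellation, so it does not supply the bijection requested
  in \cite[\S3]{AS18b}.
\end{Remark}

\begin{Remark}\label{rem:compare}
  The earlier proofs known to us reach \eqref{eq:power}, or its Schur
  coefficients, in one of four ways.
  \begin{enumerate}
    \item Kra\'skiewicz--Weyman \cite{KW01} and Stembridge \cite{Ste89}
      work with the coinvariant algebra, whose graded multiplicities are
      given by the major index.
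    \item The usual symmetric function proof first establishes
      \[ \sum_{Q\in\SYT(\lambda)}q^{\maj(Q)}
         =(1-q)\cdots(1-q^n)\,s_\lambda(1,q,q^2,\dots). \]
      It then expands in power sums and compares zeros with poles as
      $q\to\zeta$; see \cite[Ch.~8]{Reu93} and
      \cite[Prop.~7.19.11, Ex.~7.88]{Sta99}. The version for words uses
      MacMahon's product formula and the values of $q$-multinomial
      coefficients at roots of unity; see \cite{RSW04}.
    \item The approaches of \cite{LST96,JS00} use noncommutative symmetric
      functions or characters, together with Lie idempotents.
    \item The combinatorial proof in \cite{AS18a}, which gives a finer
      result, builds words by insertion, derives a product formula modulo
      $q^n-1$, and reduces to cyclic sieving on subsets and multisubsets.
  \end{enumerate}
  The two paragraphs proving Lemma~\ref{lem:key} replace each of these. We
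  set $q=\zeta$ at the outset, so we never need to know the distribution of
  $\maj$ or to take a limit. The explicit $\mathrm{GL}(V)$-module bases of
  \cite{AS18b} are also not needed.
\end{Remark}

\section{Inducing from Other Cyclic Subgroups of
\texorpdfstring{$S_n$}{Sn}}\label{sec:cyclic}

Now let $C$ be generated by a permutation $\sigma\in S_n$ with cycle lengths
$\nu=(\nu_1,\dots,\nu_k)$, listed in any order. Put
$\ell\coloneqq\lcm(\nu_1,\dots,\nu_k)=\#C$, and define characters of $C$ by
$\chi^r(\sigma)\coloneqq\omega_\ell^r$.

\begin{Definition}
  Cut $w\in\W_n$ into consecutive blocks $w^1,\dots,w^k$ of lengths
  $\nu_1,\dots,\nu_k$. Define $\bfmaj_\nu(w)$ and $\maj_\nu(w)\in[\ell]$ by
  \[ \bfmaj_\nu(w)\coloneqq(\maj_{\nu_1}(w^1),\dots,\maj_{\nu_k}(w^k)),
     \qquad
     \maj_\nu(w)\equiv_\ell\sum_{i=1}^k\frac{\ell}{\nu_i}\maj(w^i). \]
  Both are computed from $\Des(w)$ alone. Applying the same rules to
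  $\Des(Q)$ defines them for standard tableaux $Q$.
\end{Definition}

\begin{Theorem}[{\cite[Thm.~3.3]{Ste89}}, {\cite[\S4]{AS18b}}]
  \label{thm:stembridge}
  For each $r\in[\ell]$,
  \begin{align*}
    \Ch\chi^r\ind_C^{S_n}
      &=\{w\in\W_n:\maj_\nu(w)=r\}^{\cont}(\x)\\
      &=\sum_{\lambda\vdash n}
        \#\{Q\in\SYT(\lambda):\maj_\nu(Q)=r\}\,s_\lambda(\x).
  \end{align*}
\end{Theorem}

\begin{proof}
  Apply \eqref{eq:power} to the $i$th cycle of $\sigma$, using the
  primitive $\nu_i$th root of unity $\omega_\ell^{\ell/\nu_i}$. Multiplying
  over $i$ gives
  \[ p_{\sigma^j}=\prod_{i=1}^k p_{\sigma_{\nu_i}^j}
     =\sum_{w\in\W_n}\omega_\ell^{j\maj_\nu(w)}\,\x^{\cont(w)}. \]
  By \eqref{eq:frob}, the word $w$ therefore enters
  $\Ch\chi^r\ind_C^{S_n}$ with weight
  $\frac1\ell\sum_{j=1}^\ell\omega_\ell^{j(\maj_\nu(w)-r)}$. This is $1$ if
  $\maj_\nu(w)=r$ and $0$ otherwise. Now apply \eqref{eq:RSK}.
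\end{proof}

\begin{Remark}
  The proof in \cite[\S4]{AS18b} splits products of necklaces into
  $C$-orbits and then counts solutions of a linear congruence. Both steps
  disappear above because we multiply over the cycles before averaging
  over $C$.
\end{Remark}

\section{Wreath Products and Schocker's Formula}\label{sec:schocker}

We turn to the modules $\chi^r\wr S^\kappa$. For $\kappa=(b)$ and
$\kappa=(1^b)$, these are the one-dimensional modules $\chi^{r,1}$ and
$\chi^{r,\epsilon}$ of \cite[\S5]{AS18b}. Allowing every $\kappa$ costs
nothing and prepares for Section~\ref{sec:wreath}. The next lemma is
classical, and its proof is P\'olya's computation of the cycle index of a
wreath product \cite{Pol37}, weighted by a character.

\begin{Lemma}\label{lem:polya}
  For $r\in[a]$ and $\kappa\vdash b$,
  \[ \Ch(\chi^r\wr S^\kappa)\ind_{C_a\wr S_b}^{S_{ab}}
     =\sum_{\nu\vdash b}\frac{\psi^\kappa(\nu)}{z_\nu}
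       \prod_j L_{a,r}(\x^{\nu_j})
     =s_\kappa[L_{a,r}], \]
  where $b!/z_\nu$ is the number of permutations of cycle type $\nu$.
\end{Lemma}

\begin{proof}
  Fix $\pi\in S_b$. For each cycle $c$ of $\pi$, let
  $g_c\coloneqq\prod_{j\in c}g_j$. If $j\in c$, the first positive power of
  $(g;\pi)$ that returns $[a]\times\{j\}$ to itself is the $|c|$th, and it
  acts there as $g_c$. The cycle lengths of $(g;\pi)$ on $[a]\times c$ are
  thus those of $g_c$ multiplied by $|c|$. Hence
  \[ \chi^r(g_1\cdots g_b)\,p_{(g;\pi)}
     =\prod_c\chi^r(g_c)\,p_{g_c}(\x^{|c|}). \]
  When $g$ is uniform in $C_a^b$, the $g_c$ are independent and uniform in
  $C_a$. By \eqref{eq:frob} for $C_a\le S_a$, the average of this product
  over $g$ is $\prod_cL_{a,r}(\x^{|c|})$. Multiplying by $\psi^\kappa(\pi)$
  and averaging over $\pi$ gives the first equality, again by
  \eqref{eq:frob}. The second follows from
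  $s_\kappa=\sum_\nu\psi^\kappa(\nu)p_\nu/z_\nu$.
\end{proof}

\begin{Definition}
  Let $\mu$ be the M\"obius function. For divisors $s$ and $k$ of $e$, put
  \[ \mu_s(k,e)\coloneqq\sum_{t\,:\,\lcm(s,k)\,\mid\,t\,\mid\,e}\mu(t/s). \]
  For sequences $\nu,\tau$ of positive integers of equal length, let
  $r*\nu\coloneqq(r\nu_1,r\nu_2,\dots)$. Write $\tau\mid r*\nu$ for
  entrywise divisibility, and in that case put
  $\mu_\tau(\nu,r*\nu)\coloneqq\prod_j\mu_{\tau_j}(\nu_j,r\nu_j)$.
\end{Definition}

\begin{Theorem}[See {\cite[Thm.~3.1]{Sch03}}, {\cite[\S5]{AS18b}}]
  \label{thm:schocker}
  For $r\in[a]$, $\kappa\vdash b$, and $\lambda\vdash ab$, the multiplicity
  of $S^\lambda$ in $(\chi^r\wr S^\kappa)\ind_{C_a\wr S_b}^{S_{ab}}$ is
  \[ \sum_{\nu\vdash b}\frac{\psi^\kappa(\nu)}{z_\nu}
     \sum_{\tau\mid r*\nu}\mu_\tau(\nu,r*\nu)\,
     \#\{Q\in\SYT(\lambda):\bfmaj_{a*\nu}(Q)=\tau\}. \]
\end{Theorem}

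\begin{proof}
  We first check that, for $k\ge1$,
  \begin{equation}\label{eq:mobius}
    L_{a,r}(\x^k)=\sum_{s\mid rk}\mu_s(k,rk)\,L_{ak,s}(\x).
  \end{equation}
  Read both sides as sums over necklaces, using Theorem~\ref{thm:main}. The
  map $u\mapsto u^k$ shows that the left side enumerates the necklaces of
  length $ak$ whose frequency $f$ satisfies $k\mid f\mid rk$. On the right
  side, a necklace of frequency $f$ has weight
  \[ \sum_{s\,:\,f\mid s\mid rk}\mu_s(k,rk)
     =\sum_{t\,:\,k\mid t\mid rk}\ \sum_{s\,:\,f\mid s\mid t}\mu(t/s). \]
  The inner sum is $1$ if $t=f$ and $0$ otherwise, which proves
  \eqref{eq:mobius}.

  Insert \eqref{eq:mobius} into Lemma~\ref{lem:polya}. Each $\tau_j$ that
  occurs lies in $[a\nu_j]$, so Theorem~\ref{thm:main} gives
  \[ \prod_jL_{a\nu_j,\tau_j}=\prod_j\M_{a\nu_j,\tau_j}^{\cont}(\x)
     =\{w\in\W_{ab}:\bfmaj_{a*\nu}(w)=\tau\}^{\cont}(\x). \]
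  The coefficient of $s_\lambda$ is now given by \eqref{eq:RSK}.
\end{proof}

\begin{Remark}
  Taking $\psi^\kappa$ to be the trivial or the sign character gives the two
  formulas of \cite[\S5]{AS18b}, and Schocker's is the case $r=1$,
  $\kappa=(b)$. Identity \eqref{eq:mobius} and its interpretation by
  necklaces are due to Ahlbach--Swanson. Their separate arguments by
  Burnside's lemma and by a sign-reversing involution are both covered by
  Lemma~\ref{lem:polya}; they also point out that plethysm can be used for
  this step.
\end{Remark}

\section{Branching Rules for
\texorpdfstring{$C_a\wr S_b\hookrightarrow S_{ab}$}{Ca wreath Sb in Sab}}
\label{sec:wreath}

It remains to define the statistics in Theorem~\ref{thm:wreath} and to prove
it. The final count is the one in \cite[\S6]{AS18b}, now resting on
Section~\ref{sec:KW}.

\begin{Definition}
  Let $\stat\colon\W_a\to[a]$ be $\flex$ or $\maj_a$, and order each set
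  $A_r\coloneqq\stat^{-1}(r)$ lexicographically. Cut $w\in\W_{ab}$ into $b$
  consecutive blocks of length $a$. The blocks lying in $A_r$, read from
  left to right, form a word $w^{(r)}$ over the ordered alphabet $A_r$. The
  tuple $(\sh(w^{(1)}),\dots,\sh(w^{(a)}))$ is called $\flex_a^b(w)$ or
  $\maj_a^b(w)$, according to the choice of $\stat$.
\end{Definition}

\begin{proof}[Proof of Theorem~\ref{thm:wreath}]
  By transitivity, $S^\ul\ind^{S_{ab}}$ is induced from
  $H=\prod_rC_a\wr S_{b_r}$. The factors of $H$ act on disjoint sets, so in
  \eqref{eq:frob} both the character and $p_h$ are products over $r$. The
  sum therefore factors, and Lemma~\ref{lem:polya} evaluates it as
  $\prod_rs_{\lambda^{(r)}}[L_{a,r}]$. By Theorem~\ref{thm:main}, this is
  \eqref{eq:wreath1}.

  For either choice of $\stat$, Theorem~\ref{thm:main} gives
  $A_r^{\cont}(\x)=L_{a,r}$. To specify a word $w$ with statistic $\ul$, we
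  choose which $b_r$ of its blocks lie in each $A_r$, and then choose words
  $w^{(r)}$ over $A_r$ of shapes $\lambda^{(r)}$. By RSK over the alphabets
  $A_r$, the content generating function of these $w$ is
  \[ \binom{b}{b_1,\dots,b_a}\prod_{r=1}^a
     \#\SYT(\lambda^{(r)})\,s_{\lambda^{(r)}}[L_{a,r}]. \]
  By \eqref{eq:dim} and \eqref{eq:wreath1}, this is the coefficient of
  $q^\ul$ on the left side of \eqref{eq:wreath2}.
\end{proof}

\begin{thebibliography}{HJKY26}

\bibitem[AS18a]{AS18a}
C.~Ahlbach and J.~P. Swanson,
\emph{Refined cyclic sieving on words for the major index statistic},
European J. Combin. \textbf{73} (2018), 37--60.

\bibitem[AS18b]{AS18b}
C.~Ahlbach and J.~P. Swanson,
\emph{Cyclic sieving, necklaces, and branching rules related to Thrall's
problem}, Electron. J. Combin. \textbf{25} (2018), no.~4, Paper 4.42;
arXiv:1808.06043.

\bibitem[HJKY26]{HJKY26}
J.~Huh, W.-S. Jung, J.~S. Kim, and M.~Yoo,
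\emph{Thrall's problem for two rows}, arXiv:2605.17880 (2026).

\bibitem[JS00]{JS00}
A.~J\"ollenbeck and M.~Schocker,
\emph{Cyclic characters of symmetric groups},
J. Algebraic Combin. \textbf{12} (2000), 155--161.

\bibitem[Kly74]{Kly74}
A.~A. Klyachko, \emph{Lie elements in the tensor algebra},
Siberian Math. J. \textbf{15} (1974), 914--920.

\bibitem[KW01]{KW01}
W.~Kra\'skiewicz and J.~Weyman,
\emph{Algebra of coinvariants and the action of a Coxeter element},
Bayreuth. Math. Schr. \textbf{63} (2001), 265--284.

\bibitem[LST96]{LST96}
B.~Leclerc, T.~Scharf, and J.-Y. Thibon,
\emph{Noncommutative cyclic characters of symmetric groups},
J. Combin. Theory Ser. A \textbf{75} (1996), 55--69.

\bibitem[MRS20]{MRS20}
A.~Mason, V.~Reiner, and S.~Sridhar,
\emph{Cyclic sieving for cyclic codes}, arXiv:2004.11998 (2020).

\bibitem[P\'ol37]{Pol37}
G.~P\'olya, \emph{Kombinatorische Anzahlbestimmungen f\"ur Gruppen, Graphen
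und chemische Verbindungen}, Acta Math. \textbf{68} (1937), 145--254.

\bibitem[Reu93]{Reu93}
C.~Reutenauer, \emph{Free Lie algebras}, Oxford University Press, 1993.

\bibitem[Roz26]{Roz26}
H.~Rozenfeld,
\emph{The flag major index on conjugacy classes of wreath products},
arXiv:2610.34970 (2026).

\bibitem[RSW04]{RSW04}
V.~Reiner, D.~Stanton, and D.~White, \emph{The cyclic sieving phenomenon},
J. Combin. Theory Ser. A \textbf{108} (2004), 17--50.

\bibitem[Sag92]{Sag92}
B.~E. Sagan, \emph{Congruence properties of $q$-analogs},
Adv. Math. \textbf{95} (1992), 127--143.

\bibitem[Sch03]{Sch03}
M.~Schocker, \emph{Multiplicities of higher Lie characters},
J. Aust. Math. Soc. \textbf{75} (2003), 9--21.

\bibitem[Sta99]{Sta99}
R.~P. Stanley, \emph{Enumerative combinatorics, Vol.~2},
Cambridge University Press, 1999.

\bibitem[Ste89]{Ste89}
J.~R. Stembridge, \emph{On the eigenvalues of representations of reflection
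groups and wreath products}, Pacific J. Math. \textbf{140} (1989), 353--396.

\bibitem[Thr42]{Thr42}
R.~M. Thrall, \emph{On symmetrized Kronecker powers and the structure of the
free Lie ring}, Amer. J. Math. \textbf{64} (1942), 371--388.

\end{thebibliography}

\end{document}
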